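\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GB}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
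\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{REM}{Remark}

\begin{document}
\title[The fundamental theorem for arbitrary actions]{The fundamental theorem of tropical geometry for arbitrary actions of connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Manon proved a fundamental theorem of tropical geometry for spherical homogeneous spaces over a trivially valued field of characteristic $0$. We prove such a theorem, with a finite tropical basis, for any action of a connected linear algebraic group on an affine scheme or a homogeneous space, over any algebraically closed valued field. In the spherical case, the union over Borel subgroups in their theorem can be replaced by one general Borel subgroup, and the least number of Borel subgroups that work for all subvarieties of $G/H$ at once is $\dim G/N_G(H)+1$. We also show that three features of their theory characterize spherical varieties.
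\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $K$ be an algebraically closed field with a valuation $\val$, valuation ring $\OO$ and residue field $\kappa$. The valuation may be trivial or of any rank, and the characteristics of $K$ and $\kappa$ are arbitrary. The purpose of this paper is to remove the hypotheses on the variety, the group and the field from the fundamental theorem of spherical tropical geometry, and to find its sharp form in the spherical case.

We first recall what is known. For a subvariety $Y$ of a torus, the classical fundamental theorem says that a weight comes from a point of $Y$ over a valued field exactly when the corresponding initial ideal contains no monomial (\cite[Section 3.2]{MS}). Now let $G$ be reductive and $G/H$ spherical, over a trivially valued field of characteristic $0$. Building on \cite{LV}, Tevelev and Vogiannou \cite{TV} attach a $G$-invariant valuation to each Puiseux point of $G/H$, and so obtain a set $\Trop(Y)$ for each subvariety $Y\subset G/H$. Kaveh and Manon use initial ideals on the open orbit of a Borel subgroup $B$ to define a set $\trop_B(Y)$. Their fundamental theorem \cite[Theorem 4]{KM} is the equality
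\begin{equation}\label{eq-KM}
\Trop(Y)=\bigcup_B\trop_B(Y),
\end{equation}
in which finitely many Borel subgroups, independent of $Y$, suffice. They expect an extension to nonconstant coefficients. Nash \cite{Nash} extended their theorem to spherical embeddings, and Coles \cite{Coles1} described $\Trop$ through Berkovich spaces. Recently Bengu\c{s}-Lasnier and Shkolnikov \cite{BS} proved a theorem of this kind over Hahn series for subvarieties of $\Aff^n\setminus\{0\}$ and $\SL(2)$. In all of these results the ambient space is spherical and the residue characteristic is $0$.

We now describe our results. Let $G$ be a smooth affine group scheme over $\OO$ with connected fibers. Examples are split reductive groups, and all connected linear algebraic groups over a trivially valued subfield of $K$. Let $G_K$ act on $X=\Spec(A)$, where $A$ is a finitely generated $K$-algebra, and let $Y\subset X$ be defined by an ideal $I$. A point $x$ of $X$ over a valued extension of $K$ gives the invariant valuation
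\[
\Trop(x)(f)=\min\{\val f(gx)\mid g\in G(\OO)\},\qquad f\in A,
\]
and $\Trop(Y)$ consists of those that come from points of $Y$. Homogeneous spaces that are not affine are included by passing to a cone (Section \ref{subsec-cone}).

For an invariant valuation $v$, the group $G(\kappa)$ acts on the associated graded algebra $\gr_v(A)$. We call a nonzero finite-dimensional submodule of a graded piece a \emph{$G$-monomial}. In general $\gr_v(A)$ is not Noetherian and the invariant valuations do not form a cone, so there is no Gr\"obner fan. Still, in Section \ref{sec-Grobner} we construct a finite universal Gr\"obner basis, up to multiplication by $G$-monomials.

\begin{THM}\label{th-A}
There is a finite set $\GB\subset I$ with the following property. For every invariant valuation $v$ and every $f\in I$ there is a $G$-monomial $\mathsf M$ such that $\mathsf M\cdot\In_v(f)$ lies in the ideal generated by $\In_v(\GB)$.
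\end{THM}

Section \ref{sec-fund} contains the main result. A \emph{lattice} is a finitely generated $G(\OO)$-stable $\OO$-submodule $M\subset A$, and $v(M)$ is the minimum of $v$ on $M$.

\begin{THM}[Fundamental theorem]\label{th-B}
For an invariant valuation $v$ the following are equivalent:
\begin{itemize}
\item[(a)] The initial ideal $\In_v(I)$ contains no $G$-monomial.
\item[(b)] $v(M)\geq v(N)$ for all lattices $M,N$ with $M\subset N+I$.
\item[(c)] $v\in\Trop(Y)$.
\end{itemize}
Moreover, finitely many pairs $(M,N)$, independent of $v$, suffice in \textup{(b)}.
\end{THM}

In Section \ref{sec-spherical} we return to spherical spaces. There \eqref{eq-KM} holds over every $K$, and the union is not needed.

\begin{THM}\label{th-C}
Let $G$ be split reductive and let $Y$ be a closed subvariety of a spherical homogeneous space $G/H$ over $K$. For every Borel subgroup $B$ with general reduction there is a finite set $\TT$ of functions on the open $B$-orbit, vanishing on $Y$, such that
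\[
\Trop(Y)=\trop_B(Y)=\bigcap_{f\in\TT}\trop_B(f).
\]
This set is a finite union of polyhedra. If $L$ is an algebraically closed, nontrivially valued extension of $K$, then its points over the value group of $L$ are exactly the tropicalizations of the points of $Y(L)$.
\end{THM}

We also prove that $\Trop(Y)$ looks locally like the tropicalization of an initial degeneration of $Y$ (Theorem \ref{th-star}). The problem of describing this local structure is raised in \cite{Coles2}. In Theorem \ref{th-C} the meaning of ``general'' depends on $Y$. For collections independent of $Y$ we find the exact size. This includes the trivially valued case considered in \cite{KM}.

\begin{THM}\label{th-D}
Let $G/H$ be as in Theorem \ref{th-C}. The least number of Borel subgroups $B_1,\ldots,B_s$ such that $\Trop(Y)=\bigcup_i\trop_{B_i}(Y)$ for all closed $Y\subset G/H$ is
\[
s=\dim G/N_G(H)+1.
\]
\end{THM}

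Theorems \ref{th-A} and \ref{th-B} differ from their counterparts in \cite{KM} in three ways. Submodules replace eigenvectors, residue field extensions are allowed, and there is the factor $\mathsf M$. In Section \ref{sec-char} we show that each change is needed precisely when the space is not spherical.

\begin{THM}\label{th-E}
Let $G$ be split reductive and let $X$ be an affine variety with a dense orbit. Let $\V$ denote the invariant valuations of $K(X)$, and let $L$ be an algebraically closed, nontrivially valued extension of $K$ with residue field $\kappa$. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is spherical.
\item[(b)] For all $I$ and all $v\in\V$, we have $v\in\Trop(Y)$ if and only if some Borel subgroup of $G_\kappa$ has no homogeneous eigenvector in $\In_v(I)$.
\item[(c)] Every $v\in\V$ with values in the value group of $L$ comes from a point of $X(L)$.
\end{itemize}
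If a central cocharacter of $G$ gives a grading $A=K\oplus A_1\oplus A_2\oplus\cdots$, they are also equivalent to:
\begin{itemize}
\item[(d)] Every homogeneous ideal $I$ has a finite subset $\GB$ such that $\In_v(\GB)$ generates $\In_v(I)$ for all $v\in\V$.
\end{itemize}
\end{THM}

\begin{REM}
Our method is to degenerate the transporter $\{g\in G\mid gx\in Y\}$ in place of $Y$. Transporters form a bounded family of subschemes of $G$, however complicated the valuation is. They are the fibers of the multiplication map $G\times Y\to X$, which is the basic tool of \cite{TV}. Several other ideas have earlier sources. The equivalence of (a) and (c) in Theorem \ref{th-B} is close in spirit to Bergman's Nullstellensatz for valuations \cite{Bergman}, and (b) is an analogue of the bend relations of \cite{GG}. Circuits are a standard source of universal Gr\"obner bases (see \cite{MS}). Quantifier elimination is used to prove polyhedrality in \cite{Ducros}. Lemma \ref{lem-eigen} follows the argument of \cite{LV,Knop}, and Theorem \ref{th-E}(c) is modeled on Akhiezer's characterization of spherical spaces \cite{Akhiezer}.
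\end{REM}

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item For a valued field $L$ we write $\OO_L$, $\mathfrak m_L$, $\kappa_L$, $\Gamma_L$ for its valuation ring, maximal ideal, residue field and value group. A bar denotes reduction modulo $\mathfrak m_L$. Valued extensions may have larger rank.
\item A field $L$ is \emph{admissible} if it is an algebraically closed, nontrivially valued extension of $K$. Every nonzero divisible ordered group containing $\Gamma_K$ is the value group of an admissible field.
\item A valuation on $A$ extends $\val$ and takes values in $\Gamma\cup\{\infty\}$ for an ordered abelian group $\Gamma\supset\Gamma_K$, which we enlarge freely. Nonzero elements may have value $\infty$. Products of ordered groups are ordered lexicographically.
\item A variety is spherical if it has a dense Borel orbit. Normality is not required. Stabilizers and normalizers are taken in $G(K)$.
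\end{itemize}

\section{Preliminaries on valued fields and invariant valuations}
\subsection{Valued fields}
The theory of algebraically closed, nontrivially valued fields eliminates quantifiers in the language with sorts for the field and the value group. It also does so with a third sort for the residue field. This goes back to A.~Robinson; see \cite[Theorem 2.1.1]{HHM}. We use the following standard consequences.

\begin{Th}\label{th-QE}
Let $L$ be admissible.
\begin{itemize}
\item[(1)] If a finite system of polynomial equations, inequations and inequalities between valuations, defined over $L$, has a solution in a valued extension of $L$, then it has one in $L$.
\item[(2)] A subset of $\Gamma_L^r\times\kappa_L^n$ defined by a first order formula with parameters in $K$ is a finite union of sets $P_i(\Gamma_L)\times Z_i(\kappa_L)$. Here $P_i$ is given by finitely many inequalities $\langle m,a\rangle\geq\gamma$ or $\langle m,a\rangle>\gamma$, with $m\in\Z^r$ and $\gamma\in\Gamma_K$, and $Z_i$ is constructible over $\kappa$. The $P_i$ and $Z_i$ can be chosen independently of $L$.
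\item[(3)] If a subset of $L$ is definable with parameters in $K$ and $\Gamma_L$, then whether $c$ belongs to it depends only on $\val(c-\alpha)$ for finitely many $\alpha\in K$.
\end{itemize}
\end{Th}

We use the compactness theorem in the following form. Suppose that every point of a $K$-variety, in every admissible field, satisfies at least one of a family of first order conditions over $K$. Then a finite subfamily has the same property.

Let $L$ be a valued field and $z=(z_1,\ldots,z_n)$. For a subspace $E\subset L[z]$, the \emph{reduction} $\overline E$ is the image of $E\cap\OO_L[z]$ in $\kappa_L[z]$. For $0\neq p\in L[z]$, let $\red(p)$ be the reduction of $p$ divided by a coefficient of least valuation. It is defined up to $\kappa_L^*$. We put $\red(0)=0$.

\begin{Lem}\label{lem-Cramer}
Let $E\subset L^m$ be the row space of a matrix of rank $k$. Choose a $k\times k$ minor $\Delta$ of least valuation, with set of columns $S$. For $\alpha\in S$ let $c_\alpha$ be the vector whose $\beta$-th entry is the determinant obtained from $\Delta$ on replacing column $\alpha$ by column $\beta$. Then the vectors $c_\alpha/\Delta$ form an $\OO_L$-basis of $E\cap\OO_L^m$, and their entries in $S$ form the identity matrix. In particular $\dim\overline E=\dim E$.
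\end{Lem}
\begin{proof}
Expansion along the replaced column shows that $c_\alpha\in E$. The vector $c_\alpha/\Delta$ is integral by the choice of $\Delta$, and its entries in $S$ are as stated. So the coefficients of any vector of $E$ in this basis are its entries in $S$.
\end{proof}

We call the vectors $c_\alpha$, for all choices of a square submatrix and one of its columns, the \emph{circuits} of the matrix. They are finite in number. They make sense over any ring, and they are linear combinations of the rows.

\begin{Lem}\label{lem-lift}
Let $J\subset L[z]$ be an ideal.
\begin{itemize}
\item[(1)] Let $p\in\OO_L[z]$ be such that $\bar p$ is not nilpotent modulo $\overline J$. Then $J$ has a zero $g\in\OO_{L'}^n$ with $\val p(g)=0$, for some valued extension $L'$.
\item[(2)] If $L$ is algebraically closed, then every zero of $\overline J$ in $\kappa_L^n$ lifts to a zero of $J$ in $\OO_L^n$. If moreover $J$ is prime and the valuation is nontrivial, the lifts are Zariski dense in the zero set of $J$.
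\end{itemize}
\end{Lem}
\begin{proof}
This is well known (cf.\ \cite{Payne}). The ring $R=\OO_L[z]/(J\cap\OO_L[z])$ is torsion free over $\OO_L$, and $R/\mathfrak m_LR=\kappa_L[z]/\overline J$. Let $\mathfrak q\supset\mathfrak m_LR$ be a prime not containing $p$ in case (1), and the ideal of the given zero in case (2). A minimal prime $\mathfrak p\subset\mathfrak q$ consists of zero divisors, so $\mathfrak p\cap\OO_L=0$. Let $L'$ be the fraction field of $R/\mathfrak p$, with a valuation ring dominating $(R/\mathfrak p)_{\mathfrak q}$. This is a valued extension of $L$, and the image of $z$ is a zero of $J$ with the required reduction. If $J$ is prime, it is the generic zero. Now (2) follows from Theorem \ref{th-QE}(1), the trivially valued case being obvious.
\end{proof}

\subsection{Invariant valuations and the tropicalization map}
Fix a closed embedding $G\subset\Aff^n_\OO$. By Lemma \ref{lem-lift}, the map $G(\OO)\to G(\kappa)$ is onto. A smooth algebra with geometrically integral fibers is a projective module \cite[I.3.3.1]{RG}, and projective modules over a local ring are free. Applying the latter to the kernel of the counit, we get an $\OO$-basis $(e_l)$ of $\OO[G]$ with $e_0=1$.

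We write $b\in K[G]\otimes A$ as $b=\sum_le_l\otimes b_l$ and call the $b_l$ its \emph{coefficients}. A valuation $u$ on $A$ has the \emph{Gauss extension} $u(b)=\min_lu(b_l)$. In the same way we get the Gauss valuation on $L[G]$ for any valued extension $L$. These are valuations because $\kappa_L[G]$ is a domain. We define $\overline E$ and $\red(p)$ in $L[G]$ as we did in $L[z]$. Lemma \ref{lem-lift} applies to ideals of $L[G]$ through their preimages in $L[z]$.

For $g\in G(\OO)$ we have $u(b(g))\geq u(b)$, with equality when $\bar g$ lies in a suitable dense open subset of $G(\kappa)$. The $\bar e_l$ are linearly independent functions on $G(\kappa)$. Hence for finitely many $l$ we can find $g_j\in G(\OO)$ such that the matrix $(e_l(g_j))$ is invertible over $\OO$. It follows that the elements $b(g)$, for $g\in G(\OO)$, span the same $\OO$-module as the coefficients of $b$.

For $f\in A$ put $f^g(x)=f(gx)$, and let $\mu(f)\in K[G]\otimes A$ be the function $(g,x)\mapsto f(gx)$. By the above, the $\OO$-span $\langle f\rangle$ of all $f^g$, for $g\in G(\OO)$, is a lattice. It is spanned by the coefficients of $\mu(f)$.

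\begin{Def}[Tropicalization]
A valuation $v$ on $A$ is \emph{invariant} if $v(f^g)=v(f)$ for all $f\in A$ and $g\in G(\OO)$, or equivalently if $v(\mu(f))=v(f)$ for all $f$. For $x\in X(L)$ let $b_x\in L[G]$ be the specialization of $b\in K[G]\otimes A$ at $x$. We put
\[
\Trop(x)(f)=\val(\mu(f)_x)=\min_{g\in G(\OO)}\val f(gx).
\]
We write $v\in\Trop(Y)$ if $v=\Trop(y)$ for some valued extension $L$ and some $y\in Y(L)$.
\end{Def}

The first expression shows that $\Trop(x)$ is a valuation and that $\Trop(gx)=\Trop(x)$ for $g\in G(\OO_L)$. The second shows that it is invariant. Conversely, an invariant valuation $v$ makes the fraction field of $A/v^{-1}(\infty)$ a valued field. The \emph{tautological point} $x$ of $X$ over this field satisfies $\Trop(x)=v$.

Finally, let $\theta$ be the automorphism of $K[G]\otimes A$ given by $\theta(b)(g,x)=b(g,gx)$. Its inverse is given by $\theta^{-1}(b)(g,x)=b(g,g^{-1}x)$. If $v$ is invariant, both maps send $e_l\otimes f$ to an element of value $v(f)$. So neither of them decreases $v$, and therefore
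\begin{equation}\label{eq-theta}
v(\theta(b))=v(b)\qquad\text{for all }b\in K[G]\otimes A.
\end{equation}

\section{Gr\"obner theory for arbitrary $G$-algebras}\label{sec-Grobner}
\subsection{Initial ideals and transporters}
Let $v$ be an invariant valuation. The algebra $\gr_v(A)=\bigoplus_\gamma A_{v\geq\gamma}/A_{v>\gamma}$ is a domain. The \emph{initial form} $\In_v(f)$ is the class of $f$ in degree $v(f)$, and it is $0$ if $v(f)=\infty$. The initial forms of the elements of $I$ are exactly the homogeneous elements of the ideal $\In_v(I)$ that they generate. Since $v(\mu(f))=v(f)$, the action of $G(\OO)$ on $\gr_v(A)$ comes from a rational action of $G_\kappa$.

\begin{Def}[$G$-monomial]
A \emph{$G$-monomial} is a nonzero, finite-dimensional, $G(\kappa)$-stable subspace of a graded piece of $\gr_v(A)$. Equivalently, it is the image $\In_v(M)$, in degree $v(M)$, of a lattice $M$ with $v(M)<\infty$.
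\end{Def}

Let $\II=\theta(K[G]\otimes I)$. This is the ideal generated by $\mu(I)$. For $x\in X(L)$ let $I_x\subset L[G]$ be the ideal generated by the $c_x$ with $c\in\II$. It defines the transporter $\{g\mid gx\in Y\}$. For a subset $C\subset\II$ let $\GB(C)\subset I$ be the set of nonzero coefficients of the elements $\theta^{-1}(c)$, $c\in C$. The next lemma carries information from the reduction of a transporter back to $\gr_v(A)$.

\begin{Lem}\label{lem-key}
Let $v$ be invariant with tautological point $x$. Let $C\subset\II$, and let $f\in A$ with $v(f)<\infty$. Suppose that $\red(\mu(f)_x)$ lies in the ideal generated by the $\red(c_x)$, $c\in C$. Then there is a $G$-monomial $\mathsf M$ such that $\mathsf M\cdot\In_v(f)$ lies in the ideal generated by $\In_v(\GB(C))$. In particular, if $\red(\mu(f)_x)\in\overline{I_x}$, then $\mathsf M\cdot\In_v(f)\subset\In_v(I)$ for some $\mathsf M$.
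\end{Lem}
\begin{proof}
Let $L$ be the field of $x$. Lifting the given relation, we write $\mu(f)_x$ in $L[G]$ as a finite sum of multiples of the $c_x$, each of valuation at least $v(f)$, plus a term of larger valuation. Clearing denominators, we obtain $s\in A$ with $v(s)<\infty$, and $b_c,q\in K[G]\otimes A$, such that
\[
s\,\mu(f)=\sum_cb_c\,c+q,\qquad v(b_c\,c)\geq v(sf),\qquad v(q)>v(sf).
\]
Write $\theta^{-1}(c)=\sum_le_l\otimes F_{c,l}$. Apply $\theta^{-1}$ to the above equality and evaluate at $g\in G(\OO)$:
\[
s^{g^{-1}}f=\sum_{c,l}e_l(g)\,\theta^{-1}(b_c)(g)\,F_{c,l}+\theta^{-1}(q)(g).
\]
The left side has value $v(sf)$. By \eqref{eq-theta}, each term of the sum has value at least $v(b_c)+v(c)\geq v(sf)$, and the last term has value greater than $v(sf)$. So $\In_v(s^{g^{-1}})\In_v(f)$ lies in the ideal generated by the $\In_v(F_{c,l})$. We take $\mathsf M=\In_v(\langle s\rangle)$.

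For the last assertion take $C=\II$, and note that every element of $I_x$ is an $L$-multiple of some $c_x$.
\end{proof}

\subsection{Universal Gr\"obner bases}
We show that a single finite set $C$ controls the reductions of all transporters.

\begin{Prop}\label{prop-C}
There is a finite set $C\subset\II$ such that, for every valued extension $L$ and every $x\in X(L)$:
\begin{itemize}
\item[(1)] The elements $\red(c_x)$, $c\in C$, generate $\overline{I_x}$.
\item[(2)] If $\overline{I_x}=(1)$, then one of them is a nonzero constant.
\end{itemize}
\end{Prop}
\begin{proof}
Let $\JJ\subset A[z_1,\ldots,z_n]$ be the preimage of $\II$. Its specialization $J_x\subset L[z]$ is the preimage of $I_x$, and $\overline{J_x}$ is the preimage of $\overline{I_x}$. So it is enough to find a finite subset of $\JJ$ with the two properties for $\overline{J_x}$, and to take its image in $\II$.

Let $\JJ^h\subset A[z_0,\ldots,z_n]$ be generated by the homogenizations of a finite set of generators of $\JJ$, and let $J_x^h$ be its specialization at $x$. Setting $z_0=1$ maps $\overline{J^h_x}$ onto $\overline{J_x}$. Indeed, the homogenization of any element of $J_x$, multiplied by a power of $z_0$, lies in $J^h_x$.

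By generic freeness and Noetherian induction on $\Spec(A)$, the ideals $J_x^h$ have only finitely many Hilbert functions. By Lemma \ref{lem-Cramer} the same holds for the ideals $\overline{J_x^h}$. Fix a term order in which $z_0$ is the smallest variable, and consider their ideals of leading (largest) monomials. There are only finitely many monomial ideals with a given Hilbert function \cite{Maclagan}. Hence there is $d$, independent of $L$ and $x$, such that these monomial ideals are generated in degrees at most $d$. The same is then true of $\overline{J^h_x}$. If $\overline{J_x}=(1)$, then $\overline{J^h_x}$ contains a power of $z_0$, so $z_0^d$ is the leading monomial of one of its elements of degree $d$. As $z_0^d$ is the smallest monomial of that degree, we get $z_0^d\in\overline{J^h_x}$.

Take a matrix over $A$ whose rows generate the degree $d$ part of $\JJ^h$, with columns indexed by monomials. Let $C$ consist of its circuits, with $z_0$ set equal to $1$. By Lemma \ref{lem-Cramer}, for each $x$ the reductions of certain circuits form a basis of the degree $d$ part of $\overline{J^h_x}$. This gives (1). The entries of this basis in some set of columns form the identity matrix. So if the monomial $z_0^d$ lies in its span, then it is one of the basis vectors. This gives (2).
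\end{proof}

\begin{proof}[Proof of Theorem \ref{th-A}]
Put $\GB=\GB(C)$, with $C$ as in Proposition \ref{prop-C}. Let $v$ be invariant with tautological point $x$, and let $f\in I$. We may assume $v(f)<\infty$. Then $\red(\mu(f)_x)\in\overline{I_x}$, so Lemma \ref{lem-key} applies by Proposition \ref{prop-C}(1).
\end{proof}

\section{Tropical varieties and the fundamental theorem}\label{sec-fund}
\subsection{The fundamental theorem and tropical bases}
Let $C$ be as in Proposition \ref{prop-C}. For $c=\sum_le_l\otimes c_l\in C$ put
\[
M_c=\langle c_0\rangle,\qquad N_c=\sum_{l\neq0}\langle c_l\rangle.
\]
Evaluating $\theta^{-1}(c)\in K[G]\otimes I$ at $g\in G(\OO)$ gives $\sum_le_l(g)c_l^{g^{-1}}\in I$. Since $e_0=1$, we obtain
\begin{equation}\label{eq-basis}
M_c\subset N_c+I.
\end{equation}
These finitely many pairs are our \emph{tropical basis}. The following statement contains Theorem \ref{th-B}.

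\begin{Th}[Fundamental theorem]\label{th-fund}
For an invariant valuation $v$ the following are equivalent:
\begin{itemize}
\item[(a)] $\In_v(I)$ contains no $G$-monomial.
\item[(b)] $v(M)\geq v(N)$ for all lattices $M,N$ with $M\subset N+I$.
\item[(c)] $v\in\Trop(Y)$.
\item[(d)] $v(M_c)\geq v(N_c)$ for all $c\in C$.
\item[(e)] For every algebraically closed valued extension $L$ and every $x\in X(L)$ with $\Trop(x)=v$, the orbit $G(\OO_L)x$ meets $Y(L)$.
\end{itemize}
\end{Th}
\begin{proof}
(c)$\Rightarrow$(b). Let $v=\Trop(y)$ with $y\in Y(L)$. For a lattice $M$ we have $v(M)=\min_{f\in M}\val f(y)$. The claim follows because $I$ vanishes at $y$.

(b)$\Rightarrow$(a). Suppose that $\In_v(M)\subset\In_v(I)$ for a lattice $M$ with $v(M)<\infty$. Let $f_1,\ldots,f_k$ generate $M$. For each $j$ there is $p_j\in I$ with $v(f_j-p_j)>v(M)$. Then $N=\sum_j\langle f_j-p_j\rangle$ satisfies $M\subset N+I$ and $v(N)>v(M)$, contrary to (b).

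(a)$\Rightarrow$(c). Let $x$ be the tautological point of $v$. Lemma \ref{lem-key} with $f=1$ shows that $\overline{I_x}\neq(1)$. By Lemma \ref{lem-lift}(1) there are a valued extension $L'$ and $g\in G(\OO_{L'})$ with $gx\in Y(L')$. We have $\Trop(gx)=v$.

(b)$\Rightarrow$(d) holds by \eqref{eq-basis}.

(d)$\Rightarrow$(e). Suppose the orbit misses $Y(L)$. By Lemma \ref{lem-lift}(2) and the Nullstellensatz, some $p\in I_x\cap\OO_L[G]$ reduces to $1$. Let $L'$ be the fraction field of $L[G]$ with the Gauss valuation, let $\gamma\in G(\OO_{L'})$ be the generic point, and put $x'=\gamma x$. Then $\val f(x')=v(f)$ for all $f\in A$. The function $g\mapsto p(g\gamma)$ lies in $I_{x'}$ and reduces to $1$. By Proposition \ref{prop-C}(2), $\red(c_{x'})$ is a nonzero constant for some $c\in C$. This means that $v(c_0)<v(c_l)$ for all $l\neq0$, with $v(c_0)$ finite, contrary to (d).

(e)$\Rightarrow$(c). Apply (e) to the tautological point, over an algebraic closure of its field.
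\end{proof}

\subsection{Homogeneous spaces and divisors at infinity}\label{subsec-cone}
Suppose that $X$ is a variety with a dense orbit $X^\circ$. Let $\V$ denote the invariant valuations that are finite on $A\setminus\{0\}$, that is, the invariant valuations of $K(X)$. Let $\V(\Gamma)$ denote those with values in $\Gamma$. We have $\Trop(x)\in\V$ if and only if the orbit of $x$ is dense, that is, $x\in X^\circ(L)$. So for a closed subvariety $Y\subset X^\circ$, the set $\Trop(Y)$ consists of those $v\in\V$ that satisfy the conditions of Theorem \ref{th-fund} for the ideal $I$ of the closure of $Y$ in $X$.

An arbitrary homogeneous space $G/H$ reduces to this case. By Chevalley's theorem it is an orbit in the projective space of a representation. The punctured cone over it is an orbit $X^\circ$ of $G\times\Gm$. Let $A=\bigoplus_iA_i$ be the coordinate ring of the closure of $X^\circ$. For $y\in(G/H)(L)$ and $f\in K(G/H)$, one defines $\Trop(y)(f)$ as the Gauss valuation of $g\mapsto f(gy)$. It equals $\val f(gy)$ for $g\in G(\OO)$ with general reduction, so it agrees with the definition in \cite{TV,KM}.

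If $\tilde y$ lies over $y$, then $\Trop(\tilde y)$ extends $\Trop(y)$. Applying this to the tautological point, we see that each invariant valuation $v$ of $K(G/H)$ has an extension $\tilde v\in\V$. A $\Gm$-invariant valuation takes on $f\in A$ the minimum of its values on the homogeneous components of $f$. Two extensions of $v$ differ on $A_i$ by $i\gamma$, for a constant $\gamma$, and rescaling $\tilde y$ over a larger field changes $\Trop(\tilde y)$ by any such shift. Hence, for the cone $\tilde Y$ over a subvariety $Y\subset G/H$,
\begin{equation}\label{eq-cone}
v\in\Trop(Y)\iff\tilde v\in\Trop(\tilde Y).
\end{equation}
Thus Theorem \ref{th-fund} describes $\Trop(Y)$ in terms of the homogeneous ideal of $Y$. The description by divisors at infinity, given in \cite{TV,KM} for spherical spaces, extends as well.

\begin{Prop}
Let $K$ be trivially valued. Let $D$ be a $G$-stable prime divisor in a normal equivariant embedding of any homogeneous space $G/H$, and let $Y'$ be the closure of a subvariety $Y\subset G/H$. Then $\ord_D\in\Trop(Y)$ if and only if $G\cdot(Y'\cap D)$ is dense in $D$.
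\end{Prop}
\begin{proof}
Let $x$ be the tautological point of $\ord_D$, over an algebraic closure $L$ of its field. It specializes to the generic point of $D$. If $\ord_D\in\Trop(Y)$, then Theorem \ref{th-fund}(e), applied to the cone, gives $g\in G(\OO_L)$ with $gx\in Y(L)$. Specializing, we find that the generic point of $D$ lies in $G\cdot(Y'\cap D)$.

Conversely, let $\xi$ be the generic point of a component of $Y'\cap D$ whose translates are dense in $D$. Choose $y\in Y(L)$, for some valued field $L$, specializing to $\xi$. Then $\Trop(y)$ is centered at the generic point of $D$. Its valuation ring dominates the discrete valuation ring of $D$, so the two rings coincide.
\end{proof}

\section{Spherical tropical varieties over valued fields}\label{sec-spherical}
In this section $G$ is split reductive over $\OO$, with a Borel subgroup $B=TU$. Every Borel subgroup of $G_K$ has the form $B^g=g^{-1}Bg$ with $g\in G(\OO)$, because the flag variety is proper. We let $X=\Spec(A)$ be spherical, with open orbit $X^\circ$. We let $Y\subset X^\circ$ be closed and $I$ the ideal of its closure. Spaces that are not quasi-affine are treated in Remark \ref{rem-cone}.

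We use two results of invariant theory.

\begin{Th}\label{th-inv}
\begin{itemize}
\item[(1)] Let $R\to R'$ be an equivariant surjection of finitely generated $\OO$-algebras with rational $G$-actions. Then every element of $(R')^U$ has a power in the image of $R^U$.
\item[(2)] Let $R$ be a rational $G$-algebra over an algebraically closed field. Then $R$ is finitely generated if and only if $R^U$ is. Moreover $R$ is integral over the subalgebra generated by the translates of $R^U$.
\end{itemize}
\end{Th}
Part (1) is due to Franjou and van der Kallen. It is \cite[Proposition 6 and Theorem 12]{FvdK} applied to $R\otimes\OO[G]^U$; see also Section 4 there. Part (2) is due to Grosshans (\cite{Grosshans1}, \cite[Theorem 16.2]{Grosshans2}).

\subsection{Polyhedral structure}
\begin{Lem}\label{lem-eigen}
Let $v$ be invariant and let $M$ be a lattice with $v(M)<\infty$. If $\varphi\in\In_v(M)$ is a $B_\kappa$-eigenvector, then $\varphi^n=\In_v(f)$ for some $n\geq1$ and some $B$-eigenvector $f\in M^n$. An invariant valuation is determined by its values on $B$-eigenvectors.
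\end{Lem}
\begin{proof}
Apply Theorem \ref{th-inv}(1) to $\bigoplus_nM^n\to\bigoplus_n\In_v(M)^n$. We get a $U$-invariant lift of some $\varphi^n$, and we let $f$ be its component with the degree and weight of $\varphi^n$.

Such a $\varphi$ always exists, by the Lie--Kolchin theorem. So if an invariant valuation $v'$ agrees with $v$ on eigenvectors, then $nv'(M)\leq v'(f)=v(f)=nv(M)$. By symmetry $v$ and $v'$ agree on all lattices, hence on $A$.
\end{proof}

Since $B$ has a dense orbit, eigenvectors of equal weight in $A$ are proportional. Choose eigenvectors $h_1,\ldots,h_r\in A$ whose weights form a basis of the $\Q$-span of the weights of all eigenvectors. By Lemma \ref{lem-eigen} the map
\[
\rho:\V(\Gamma)\to\Gamma^r,\qquad\rho(v)=(v(h_1),\ldots,v(h_r)),
\]
is injective. The $i$-th coordinate of $\rho(\Trop(x))$ is the least valuation at $x$ of the finitely many coefficients of $\mu(h_i)$. Thus $\rho\circ\Trop$ is definable over $K$.

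\begin{Th}\label{th-poly}
There is a finite union $P$ of polyhedra, each given by inequalities $\langle m,a\rangle\geq\gamma$ with $m\in\Z^r$ and $\gamma\in\Gamma_K$, such that for every admissible $L$
\[
\rho(\Trop(Y(L)))=\rho(\Trop(Y)\cap\V(\Gamma_L))=P(\Gamma_L).
\]
\end{Th}
\begin{proof}
By Theorem \ref{th-QE}(2), the first set is $P(\Gamma_L)$ for a finite union $P=\bigcup P_i$ independent of $L$, where strict inequalities are allowed for the moment. If $v\in\Trop(Y)$, then $v$ comes from a point over some admissible field, so $\rho(v)$ satisfies the inequalities of some $P_i$. This gives both equalities.

It remains to remove the strict inequalities. We may assume that each $P_i$ is nonempty over one, and hence every, nonzero divisible $\Gamma\supset\Gamma_K$. Let $a\in\Gamma^r$ satisfy the weak versions of the inequalities of $P_i$, and take $b\in P_i(\Gamma)$. Then $(a,b-a)\in P_i(\Gamma\times\Gamma)$, where $\Gamma_K$ sits in the first factor. So $(a,b-a)=\rho(v')$ with $v'\in\Trop(Y)$. The first component $v$ of $v'$ lies in $\V(\Gamma)$ and inherits condition (b) of Theorem \ref{th-fund}. Hence $a=\rho(v)\in P(\Gamma)$.
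\end{proof}

Next we describe $\Trop(Y)$ near a point $v\in\V(\Gamma_K)$. Let $A_v$ and $I_v$ be the degree $0$ parts of $\gr_v(A)$ and $\In_v(I)$. For $0\neq f\in A$ let $\bar f\in A_v$ be the class of $f/\lambda$, where $\lambda\in K$ and $\val\lambda=v(f)$.

\begin{Lem}\label{lem-fg}
The domain $A_v$ is finitely generated over $\kappa$, and $\Spec(A_v)$ is spherical. The weights of the $\bar h_i$ form a basis of the $\Q$-span of the weights of its eigenvectors.
\end{Lem}
\begin{proof}
If $f\in A$ is an eigenvector, then so is $\bar f$. By Lemma \ref{lem-eigen}, every eigenvector in $A_v$ has a power of this form. So the weight monoid of $A_v$ lies between the finitely generated weight monoid of $A$ and its saturation in the character group of $T$. It is therefore finitely generated. Two eigenvectors in $A_v$ of equal weight have proportional powers, so they are proportional. Thus $A_v^U$ is finitely generated, and so is $A_v$ by Theorem \ref{th-inv}(2). Being multiplicity free, $\Spec(A_v)$ is spherical.
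\end{proof}

Let $\In_v(Y)$ be the subscheme of the open orbit of $\Spec(A_v)$ defined by $I_v$. We give $\kappa$ the trivial valuation, and we use the $\bar h_i$ to regard the $\Q$-valued part of $\Trop(\In_v(Y))$ as a subset of $\Q^r$. Let $\Star_v\subset\Q^r$ be the union of the tangent cones at $\rho(v)$ of the polyhedra of $P$ that contain $\rho(v)$.

\begin{Th}[Local structure]\label{th-star}
For $v\in\V(\Gamma_K)$ we have $\Star_v=\Trop(\In_v(Y))$.
\end{Th}
\begin{proof}
A vector $b$ lies in $\Star_v$ exactly when $(\rho(v),b)\in P(\Gamma_K\times\Q)$. The elements $v'\in\V(\Gamma_K\times\Q)$ with first component $v$ correspond to the $\Q$-valued invariant valuations $w$ on $A_v\setminus\{0\}$, by the formula $v'(f)=(v(f),w(\bar f))$. Multiplication by a scalar of valuation $\gamma$ identifies the degree $q$ part of $\gr_w(A_v)$ with the degree $(\gamma,q)$ part of $\gr_{v'}(A)$. This identification is equivariant, and it matches $\In_w(I_v)$ with $\In_{v'}(I)$. By Theorem \ref{th-fund}(a), applied over $K$ and over $\kappa$, we have $v'\in\Trop(Y)$ if and only if $w\in\Trop(\In_v(Y))$. The claim now follows from Theorem \ref{th-poly} and the injectivity of $\rho$.
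\end{proof}

\subsection{One Borel subgroup suffices}
Let $X_B$ be the open $B$-orbit. The ideal of $X\setminus X_B$ contains a $B$-eigenvector $h$, which we fix. No eigenvector has a zero on $X_B$. Hence $K[X_B]=A[1/h]$, and every eigenvector in $A$ divides a power of $h$. Let $J_B=I[1/h]$ be the ideal of $Y\cap X_B$. Following \cite{KM}, we put
\[
\trop_B(Y)=\{v\in\V\mid\In_v(J_B)\neq\gr_v(K[X_B])\},
\]
and we let $\trop_B(f)$ be the set of $v\in\V$ for which $\In_v(f)$ is not a unit of $\gr_v(K[X_B])$. Thus $v\notin\trop_B(Y)$ means that $v(f-1)>0$ for some $f\in J_B$. Equivalently, $\In_v(I)$ contains a power of $\In_v(h)$.

Call $y\in X^\circ(L)$ \emph{general for $B$} if $\val h(y)=\Trop(y)(h)$. For $B^g$ we use the eigenvector $h^g$. So $y$ is general for $B^g$ exactly when $\red(\mu(h)_y)$ does not vanish at $\bar g$.

\begin{Prop}\label{prop-chart}
We have $v\in\trop_B(Y)$ if and only if $v=\Trop(y)$ for a point $y$ of $Y$, over some valued extension, that is general for $B$.
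\end{Prop}
\begin{proof}
Let $y$ be such a point. For $p\in I$ we have $v(h^n-p)\leq\val h^n(y)=v(h^n)$. So no power of $\In_v(h)$ lies in $\In_v(I)$.

Conversely, let $v\in\trop_B(Y)$, with tautological point $x$. Suppose that $\red(\mu(h)_x)^n\in\overline{I_x}$. By Lemma \ref{lem-key}, $\mathsf M\cdot\In_v(h)^n\subset\In_v(I)$ for a $G$-monomial $\mathsf M$. By Lemma \ref{lem-eigen}, a power of $\mathsf M$ contains $\In_v(f)$ for an eigenvector $f$. Since $f$ divides a power of $h$, the ideal $\In_v(I)$ contains a power of $\In_v(h)$, a contradiction. Hence Lemma \ref{lem-lift}(1) applies to $p=\mu(h)_x/h(x)$. It gives an integral point $g$ of $G$ such that $y=gx$ lies in $Y$ and $\val h(y)=v(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-C}]
The last two assertions are Theorem \ref{th-poly}. For admissible $L$, consider the set of pairs $(a,\bar g)\in\Gamma_L^r\times G(\kappa_L)$ for which there is $y\in Y(L)$ with
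\[
\rho(\Trop(y))=a,\qquad\red(\mu(h)_y)(\bar g)\neq0.
\]
This set is definable over $K$, so it is a finite union of products as in Theorem \ref{th-QE}(2). Its fibers over the points of $\Gamma_L^r$ therefore belong to a finite list of constructible sets, defined over $\kappa$ and independent of $L$. The fiber over a point of $P(\Gamma_L)$ is a union of nonempty open sets. Let $\Omega\subset G_\kappa$ be the intersection of the nonempty open sets in the list. If $g\in G(\OO)$ and $\bar g\in\Omega$, then every $v\in\Trop(Y)$ comes from a point that is general for $B^g$. By Proposition \ref{prop-chart}, $\Trop(Y)=\trop_{B^g}(Y)$.

Replace $B$ by such a $B^g$. Every point $x$ of $X^\circ$ in an admissible field satisfies either $\rho(\Trop(x))\in P$, or $\Trop(x)(f-1)>0$ for some $f\in J_B$. By compactness, a finite set $\TT$ of functions $f$ suffices. Since every $v\in\V$ has the form $\Trop(x)$, this gives $\bigcap_{f\in\TT}\trop_B(f)\subset\Trop(Y)$. The inclusion $\trop_B(Y)\subset\trop_B(f)$ is clear.
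\end{proof}

\subsection{The number of Borel subgroups}
Let $W=\langle h\rangle$, a free $\OO$-module of finite rank. Evaluation defines an equivariant morphism $\phi:X^\circ\to\PP(W_K^*)$. Fix $x\in X_B(K)$ with stabilizer $H$, and put $\delta=\dim G/N_G(H)$.

\begin{Lem}\label{lem-delta}
$\dim\phi(X^\circ)=\delta$.
\end{Lem}
\begin{proof}
We work with $K$-points. Let $H^\sharp=\{n\in G\mid BHn=BH\}$. This group contains $N_G(H)$, because $BH$ is the only open $(B,H)$-double coset. It contains the stabilizer of $\phi(x)$, because $BH=\{g\mid h(gx)\neq0\}$. It suffices to show that its identity component $N$ lies in both groups.

Let $n\in N$ and let $f\in A$ be an eigenvector. The divisor of $g\mapsto f(gx)$ is supported on $G\setminus BH$, and right translation by $n$ preserves each component of this set. So $f(gnx)/f(gx)$ is a unit on $G$, hence a multiple of a character. It is left $B$-invariant, so it is constant. Taking $f=h$ shows that $n$ fixes $\phi(x)$.

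Let $A'\subset A$ be generated by the translates of all eigenvectors. The same constancy shows that the images of $x$ and $nx$ in $\Spec(A')$ have the same stabilizer $H'$. Thus $N$ normalizes $H'$. By Theorem \ref{th-inv}(2), $H$ has finite index in $H'$. The connected group $N$ acts trivially on the group of components of $H'$, so it normalizes $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-D}]
Let $Z\subset\PP(W_\kappa^*)$ be defined by the reduction of the homogeneous ideal of $\phi(X^\circ)$. By Lemmas \ref{lem-Cramer} and \ref{lem-delta}, $\dim Z=\delta$. For $g\in G(\OO)$ let $\ell_g\in W_\kappa$ be the class of $h^g$. For $y\in X^\circ(L)$, the reduction of $\phi(y)$ lies in $Z(\kappa_L)$. The point $y$ is general for $B^g$ exactly when the linear form $\ell_g$ does not vanish there.

\emph{Upper bound.} The $\ell_g$ span $W_\kappa$, and $G_\kappa$ is irreducible. So a general $\ell_g$ is nonzero at any finitely many given points. Cutting down $Z$ one dimension at a time, we find $g_0,\ldots,g_\delta$ such that the $\ell_{g_i}$ have no common zero on $Z$. Every point is then general for some $B^{g_i}$, and Proposition \ref{prop-chart} shows that these subgroups work for all $Y$.

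\emph{Lower bound.} Let $g_1,\ldots,g_s\in G(\OO)$ with $s\leq\delta$. The $\ell_{g_i}$ have a common zero $z\in Z(\kappa)$. By Proposition \ref{prop-chart} it is enough to find $Y$ and $v\in\Trop(Y)$ such that $\phi(y')$ reduces to $z$ for every point $y'$ of $Y$ with $\Trop(y')=v$.

If $z$ is the reduction of $\phi(y)$ for some $y\in X^\circ(K)$, take $Y=\phi^{-1}(\phi(y))$ and $v=\Trop(y)$. By Lemma \ref{lem-lift}(2), this always applies when $K$ is nontrivially valued. So assume that $K=\kappa$ and $z\in Z\setminus\phi(X^\circ)$. We construct a complete curve in $Z$ which meets $\phi(X^\circ)$, and which meets the orbit $Gz$ only at $z$.

Let $\nu$ be a regular cocharacter of $G$ and let $W^*=W^*_a\oplus\cdots\oplus W^*_b$ be the corresponding weight decomposition, with $a<b$ the extreme weights. Since $W$ is generated by a Borel eigenvector, $W_a^*$ and $W_b^*$ are lines, and an element of the Weyl group takes the first to the second. Let $U_\nu$ be the maximal unipotent subgroup contracted by $\nu(t)$ as $t\to0$. The opposite Borel subgroup $B^-_\nu$ preserves $W_a^*$, and $U_\nu B_\nu^-$ is dense in $G$. So some $u\in U_\nu$ has a nonzero block $W_a^*\to W_b^*$. The map $u(t)=\nu(t)u\nu(t)^{-1}$ extends to a morphism $\Aff^1\to G$ with $u(0)=1$. Its block $W_i^*\to W_j^*$ is $t^{j-i}$ times that of $u$. Thus the highest power $t^{b-a}$ occurs only in the block $W_a^*\to W_b^*$. Put $z_\infty=[W_b^*]$.

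Suppose first that $z\in Gz_\infty$. Conjugating $\nu$, we may assume $z=z_\infty$. Choose $x_1\in X^\circ$ such that $\phi(x_1)$ has a nonzero $W_a^*$-coordinate. The curve $t\mapsto\phi(u(t)x_1)$, $t\in\Aff^1$, lies in $\phi(X^\circ)$ and tends to $z$ at infinity, as required.

Suppose next that $z\notin Gz_\infty$. Choose a smooth complete curve $E$, a point $p\in E$, a nonempty finite set $\Sigma\subset E\setminus\{p\}$, and a morphism $c:E\setminus(\Sigma\cup\{p\})\to X^\circ$ such that $\phi\circ c$ tends to $z$ at $p$. Conjugating $\nu$, we may assume that the $W_a^*$-coordinate of $\phi\circ c$ is not identically zero. Let $\psi$ be a regular function on $E\setminus\Sigma$ that vanishes at $p$ and has a pole of sufficiently high order at each point of $\Sigma$. Then $\phi(u(\psi)c)$ still tends to $z$ at $p$, and it tends to $z_\infty$ at each point of $\Sigma$. Again its closure meets $Gz$ only at $z$.

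In both cases let $E'\subset Z$ be the resulting complete curve, and put $Y=\phi^{-1}(E')$. The branch tending to $z$ is a point $y\in Y(K((t)))$. Let $v=\Trop(y)$. Let $y'\in Y(L)$ satisfy $\Trop(y')=v$, and let $z'\in E'(\kappa_L)$ be the reduction of $\phi(y')$. A form $F$ of degree $n$ on $W^*$, viewed also as an element of $A$, vanishes on the orbit of $z'$ if and only if $v(F)>nv(h)$. The same holds for $z$. So the orbits of $z$ and $z'$ have the same closure in $Z$, and $z'$ lies in $(Gz)(\kappa_L)$. Hence $z'=z$.
\end{proof}

\begin{Rem}\label{rem-cone}
Theorems \ref{th-C} and \ref{th-D} for an arbitrary spherical $G/H$ follow by applying the above to the cone of Section \ref{subsec-cone}. Take $h_1$ to be an eigenvector in $A_1$. It identifies the open Borel orbit of the cone with the product of $\Gm$ and the open Borel orbit of $G/H$. For functions $f_i$ on the latter we have $\tilde v(\sum f_ih_1^i)=\min(v(f_i)+i\tilde v(h_1))$. So \eqref{eq-cone} also holds for $\trop_B$, the elements of $\TT$ may be replaced by their parts of degree $0$, and $\Trop(Y)$ is the slice $\tilde v(h_1)=0$ of $\Trop(\tilde Y)$. The subvarieties used in the lower bound are cones, since $\phi$ is constant on $\Gm$-orbits. Finally, the group $H^\sharp$ of the cone is $H^\sharp\times\Gm$. Its identity component normalizes the stabilizer of a point of the cone, and this stabilizer projects onto $H$. Hence $\dim N_G(H)=\dim H^\sharp$, and both spaces have the same $\delta$.
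\end{Rem}

\section{A characterization of spherical varieties}\label{sec-char}
In this section we prove Theorem \ref{th-E} and keep its hypotheses. For admissible $L'$ and $x\in X^\circ(L')$, the map $f\mapsto\mu(f)_x$ embeds $A\otimes L'$ in $L'[G]$. Let $v_x$ be the restriction of the Gauss valuation. It is the tropicalization of $x$ over the base field $L'$, and it restricts to $\Trop(x)$ on $A$. Nonzero elements $b_j$ are \emph{orthogonal} for a valuation $v$ if $v(\sum c_jb_j)=\min v(c_jb_j)$ for all scalars $c_j$. For $v_x$ this means that their reductions in $\kappa_{L'}[G]$ are linearly independent.

\subsection{Gr\"obner bases on spherical varieties}
Over a trivially valued field of characteristic $0$, the next statement is part of the Gr\"obner theory of \cite{KM}.

\begin{Prop}\label{prop-ugb}
Let $X$ be spherical and let $A$ be graded as in Theorem \ref{th-E}. Then condition \textup{(d)} of that theorem holds.
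\end{Prop}
\begin{proof}
Let $L'$ be admissible and $x\in X^\circ(L')$. Let $R_x\subset\kappa_{L'}[G]$ be the reduction of $A\otimes L'$. By Lemma \ref{lem-Cramer} it has the same Hilbert function as $A$. By Lemmas \ref{lem-eigen} and \ref{lem-fg} over $L'$, the valuation $v_x$ is determined by $\rho(v_x)\in\Gamma_{L'}^r$, and $R_x$ is finitely generated.

\emph{Step 1: each $A_i$ has a $K$-basis that is orthogonal for $v_x$.} Let $b_1,\ldots,b_m\in A_i$ be orthogonal and let $f\in A_i$ lie outside their span. By Lemma \ref{lem-Cramer} we can write $f=b'+\sum c_j^0b_j$ over $L'$, with $b_1,\ldots,b_m,b'$ orthogonal. The function $c\mapsto v_x(f-\sum c_jb_j)$ attains its maximum exactly on the product of the closed balls
\[
\val(c_j-c_j^0)\geq v_x(b')-v_x(b_j).
\]
So each of these balls is definable with parameters in $K$ and $\rho(v_x)$. Each of them meets $K$. Otherwise the finitely many functions $\val(c-\alpha)$ of Theorem \ref{th-QE}(3) would be constant on a strictly larger ball. Choose $c_j\in K$ in these balls and put $b_{m+1}=f-\sum c_jb_j$. Then $b_1,\ldots,b_{m+1}$ are orthogonal.

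\emph{Step 2: one finite set generates every $R_x$.} Let $S$ be a finite set of homogeneous generators of $A$, of positive degrees. Call $S$ \emph{good for $x$} if its reductions generate $R_x$. By Step 1 every $x$ has a good set. We claim that for fixed $S$ this is a first order condition on $x$.

The reductions of the elements of $S$ lie in the span of a fixed finite set of the $\bar e_l$. By elimination and the degree bound for Gr\"obner bases \cite{Dube}, their ideal of relations $\mathfrak a$ is generated in degrees at most some $d$, independent of $L'$ and $x$. Scale the elements of $S$ to have value $0$, and let $\mathfrak b$ be the reduction of their ideal of relations over $L'$. Then $\mathfrak b\subset\mathfrak a$, and the quotient by $\mathfrak b$ has the Hilbert function of $A$. So $S$ is good if and only if $\mathfrak a=\mathfrak b$. This holds if and only if, for each $i\leq d$, the reductions of the monomials of degree $i$ in $S$ span a space of dimension $\dim A_i$. The claim follows. By compactness, and taking a union, a single $S$ is good for all $L'$ and $x$.

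\emph{Step 3.} Let $\pi:K[z_s\mid s\in S]\to A$ be the graded surjection, and put $\tilde I=\pi^{-1}(I)$. Let $v=\Trop(x)\in\V$, and let $w$ be the monomial valuation with $w(z_s)=v(s)$. Then $v\circ\pi\geq w$. The monomials in $S$ include an orthogonal basis of each $A_i$. So every homogeneous $f\in I$ equals $\pi(p)$ for a homogeneous $p\in\tilde I$ with $w(p)=v(f)$.

Rescale the variables over $L'$ so that $w$ becomes the Gauss valuation. The reduction of $\tilde I\otimes L'$ has a fixed Hilbert function. As in Proposition \ref{prop-C}, it is generated in degrees at most some $d'$ independent of $x$. Let $\tilde C\subset\tilde I$ consist of the circuits of fixed $K$-bases of the $\tilde I_i$, $i\leq d'$. Rescaling the variables changes circuits only by scalar factors. So by Lemma \ref{lem-Cramer}, the reductions of the elements of $\tilde C$ generate the reduction of $\tilde I\otimes L'$. Hence their monomial multiples include a $w$-orthogonal basis of every $\tilde I_i$. Expand $p$ in this basis and apply $\pi$. This writes $f$ as a sum of multiples of elements of $\pi(\tilde C)$, each of value at least $v(f)$. Thus $\GB=\pi(\tilde C)$ works.
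\end{proof}

\subsection{Varieties that are not spherical}
Suppose that $X$ is not spherical. By Rosenlicht's theorem it has a nonconstant $B$-invariant rational function. The ideal of denominators of this function contains an eigenvector. So $A$ contains two linearly independent $B$-eigenvectors $f_1,f_2$ of the same weight.

\begin{Lem}\label{lem-deep}
Let $L'$ be admissible. For every $\tau\in L'$ outside a finite subset of $K$ there is $y\in X^\circ(L')$ with $v_y(f_1-\tau f_2)>v_y(f_2)$.
\end{Lem}
\begin{proof}
Put $f=f_1-\tau f_2$. Since $f_1/f_2$ is not constant, for all $\tau$ outside a finite subset of $K$ there is $x\in X^\circ(L')$ with $f(x)=0$ and $f_2(x)\neq0$. Each coefficient $q$ of $\mu(f)$ lies in the module generated by the eigenvector $f$. So $q$ is a multiple of $f$ plus weight vectors of lower weights. For a regular cocharacter $\nu$ of $T$ in the appropriate chamber, $q(\nu(s)x)/f_2(\nu(s)x)$ is therefore a polynomial in $s$ without constant term. Take $y=\nu(s)x$ with $\val s$ large. Then $v_y(f)>\val f_2(y)\geq v_y(f_2)$.
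\end{proof}

\begin{proof}[Proof of Theorem \ref{th-E}]
Let $X$ be spherical. Then (c) is Theorem \ref{th-poly} for $Y=X^\circ$, and (d) is Proposition \ref{prop-ugb}. We prove (b). If some Borel subgroup has no homogeneous eigenvector in $\In_v(I)$, then $\In_v(I)$ contains no $G$-monomial, and so $v\in\Trop(Y)$. Conversely, let $v\in\Trop(Y)$. By Theorem \ref{th-C}, for general $B$ no power of $\In_v(h)$ lies in $\In_v(I)$. By Lemma \ref{lem-eigen}, every homogeneous $B_\kappa$-eigenvector divides such a power, so none lies in $\In_v(I)$.

Now let $X$ be not spherical. We show that (b), (c) and (d) all fail.

(b) Let $I$ be the ideal of a point $y\in X^\circ(K)$, and let $v=\Trop(y)$. For any $g\in G(\OO)$, the reduction of the plane spanned by $f_1^g,f_2^g$ is a plane in $\kappa[G]$. It contains a nonzero function that vanishes at the identity. So there is a $B^g$-eigenvector $f$ with $\val f(y)>v(f)$. Then $\In_v(f)=\In_v(f-f(y))\in\In_v(I)$. Thus every Borel subgroup has an eigenvector in $\In_v(I)$, although $v\in\Trop(Y)$.

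(c) Let $L'$ be an algebraic closure of the rational function field $L(\tau)$, with an extension of the Gauss valuation. Take $y$ as in Lemma \ref{lem-deep} and put $v=\Trop(y)\in\V(\Gamma_L)$. Substituting $f_1=(f_1-\tau f_2)+\tau f_2$, we get
\[
v(f_1-cf_2)=v(f_2),\qquad v(f_1^gf_2-f_1f_2^g)>2v(f_2)
\]
for all $c\in\OO$ and $g\in G(\OO)$. Suppose $v=\Trop(y')$ with $y'\in X(L)$. Let $p_i\in\kappa[G]$ be the reduction of $\mu(f_i)_{y'}/\lambda$, where $\val\lambda=v(f_2)$. The inequality says that $p_1/p_2$ is invariant under left translations. So it is a constant $\bar c\in\kappa$. Then $v(f_1-cf_2)>v(f_2)$ for a lift $c\in\OO$, a contradiction.

(d) Let $I=\bigoplus_{i>0}A_i$, and suppose a finite set $\GB$ as in (d) exists. We may take its elements homogeneous. By induction on the degree, $\In_v(\GB)$ generates $\gr_v(A)$ as an algebra over $\gr(K)$, for every $v\in\V$. The eigenvectors $f_1,f_2$ lie in the same $A_e$. Take $L'=K$ if $K$ is nontrivially valued, and any admissible $L'$ otherwise. For all but finitely many $\tau\in\OO$, Lemma \ref{lem-deep} gives $v=\Trop(y)$ with $v(f_1-\tau f_2)>v(f_2)$.

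The $K$-space $A_e$ has a $v$-orthogonal basis. This follows from Lemma \ref{lem-Cramer} if $L'=K$, and otherwise $v$ is just a filtration by subspaces. Hence the monomials in $\GB$ include a $v$-orthogonal basis $(b_j)$ of $A_e$. These monomials form only finitely many bases. Write $f_i=\sum_ja_{ij}b_j$. If $\bar\tau$ avoids a finite subset of $\kappa$, then $\val(a_{1j}-\tau a_{2j})\leq\val a_{2j}$ for all $j$ and all of these bases. For such $\tau$ we get $v(f_1-\tau f_2)\leq v(f_2)$, a contradiction.
\end{proof}

\section{Some examples}
\subsection{Torus}
Let $G=X$ be a torus. The $G$-monomials are the lines spanned by ordinary monomials, and lattices are spanned by terms $c_\alpha x^\alpha$. Take $f\in I$, let $M$ be spanned by one term of $f$, and let $N$ be spanned by the other terms. The resulting inequalities in Theorem \ref{th-B}(b) say that the minimum of $\val c_\alpha+v(x^\alpha)$ is attained at least twice. So we recover the classical theorem.

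\subsection{Punctured plane and general linear group}
For $\SL(2)$ acting on $\Aff^2\setminus\{0\}$ we have $G/N_G(H)=\PP^1$. Theorem \ref{th-D} gives two Borel subgroups, which is the number used for this example in \cite{KM}.

Let $\GL(n)\times\GL(n)$ act on $\GL(n)$. We can take the $h_i$ to be corner minors, and then $\Trop(y)(h_i)$ is the sum of the $i$ smallest invariant factors of $y$. Theorem \ref{th-C} computes the invariant factors of the points of a subvariety from one Borel chart, over $\overline{\Q}_p$ as well as over Puiseux series. The normalizer of the diagonal subgroup has dimension $n^2+1$. So exactly $n^2$ Borel subgroups are needed to treat all subvarieties at once.

\subsection{A space that is not spherical}
Let $G=\SL(2)$ act on $X=\SL(2)$ by left multiplication, with coordinates $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$. Let $Y$ be the diagonal torus, so that $I=(b,c)$. The columns give lattices $M_1=\OO a+\OO c$ and $M_2=\OO b+\OO d$. Since $ad=1+bc$, we have $M_1M_2\subset\OO+I$. Thus $v(a)+v(b)\geq0$ on $\Trop(Y)$. Conversely, let $v=\Trop(x)$ satisfy this inequality, and choose $s$ with $\val s=v(a)$. Multiplying the columns of $x$ by $s^{-1}$ and $s$ gives a matrix in $G(\OO_L)$, so $x\in G(\OO_L)Y(L)$. The single pair $(M_1M_2,\OO)$ is therefore a tropical basis for $Y$.

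\end{document}
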